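\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\DeclareMathOperator{\elb}{elb}
\DeclareMathOperator{\inelb}{in-elb}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\cc}{cc}

\title{Track number of line graphs by majority vote}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rajendraprasad [J.~Combinatorics, 2018] proved that at least
$\lg\lg\chi(G)+1$ chordal graphs are needed to cover the line graph of a
triangle-free graph $G$. Through a theorem of Kim and a theorem of R\"odl,
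he then settled two problems of Milans, Stolee, and West on the track
number of line graphs. We obtain all three results from one short
elementary argument, which needs no Ramsey theory. The same argument gives
the lower bound $\lg\lg\chi(G)+1-o(1)$ for every graph $G$, and so confirms
the order of growth that Rajendraprasad suspected.

\medskip
\noindent
MSC codes: 05C62, 05C15, 05C20.
\end{abstract}

\section{Introduction}

A graph $G$ has \emph{track number} $\tau(G)\le k$ if it is a union of $k$
interval graphs, and \emph{chordal covering number} $\cc(G)\le k$ if it is a
union of $k$ chordal graphs. Settling a conjecture of Heldt, Knauer, and
Ueckerdt, Milans, Stolee, and West \cite{MSW} showed that line graphs can
have arbitrarily large track number. Their bound was
$\tau(L(K_n))=\Omega(\lg\lg n/\lg\lg\lg n)$. They expected the true order to
be $\lg\lg n$, and they conjectured that $\tau(L(G))$ tends to infinity with
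the chromatic number $\chi(G)$. As $\cc\le\tau$, the following theorem
solves both problems.

\begin{theorem}[Rajendraprasad \cite{Raj}]
\label{thmRaj}
\leavevmode
\begin{enumerate}
\item[(a)] If $G$ is triangle-free and has an edge, then
  $\cc(L(G))\ge\ceil{\lg\lg\chi(G)}+1$.
\item[(b)] $\cc(L(K_n))\ge\lg\lg n-o(1)$.
\item[(c)] $\cc(L(G_n))\to\infty$ along every sequence of graphs with
  $\chi(G_n)\to\infty$.
\end{enumerate}
\end{theorem}

The proof in \cite{Raj} is the only earlier one that we know of. It turns a
chordal cover of $L(G)$ into a family of orientations of $G$, and gets (a)
from a theorem of Esperet, Gimbel, and King \cite{EGK}. Triangles obstruct
this conversion, so for the other two parts one has to find a triangle-free
subgraph of large chromatic number. For (b) this is supplied by Kim's lower
bound on the Ramsey number $R(3,t)$ \cite{Kim}. For (c) one uses R\"odl's
theorem \cite{Rodl} that a graph of very large chromatic number contains
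either such a subgraph or a large clique. The last step incurs a tower-type
loss, and it is left open in \cite{Raj} whether
$\cc(L(G))=\Omega(\lg\lg\chi(G))$ in general.

In this note we leave the triangles where they are. We observe that the
errors which they cause in each orientation can be confined to a forest, and
that errors this sparse are absorbed by a majority vote at each vertex of
$G$. The three parts of Theorem~\ref{thmRaj} and the answer to the open
question then come out of a single proof of about a page, which invokes none
of the three theorems just mentioned. The idea of orienting $G$ along
simplicial vertices is from \cite{Raj}, and that of colouring $G$ by
complementary pairs of sets is from \cite{EGK}. For triangle-free graphs our
proof is a condensed form of those two arguments. What we add is the forest
and the vote.

\subsection{Notation and preliminaries}

Graphs are finite and simple, $\lg$ stands for $\log_2$, and
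$[k]=\{1,\dots,k\}$. The vertices of the line graph $L(G)$ are the edges of
$G$, two of them being adjacent when they have a common end. A graph is
\emph{chordal} if all its induced cycles are triangles. We write $\eq(G)$
for the least number of \emph{equivalence graphs}, that is, disjoint unions
of cliques, with union $G$. Each equivalence graph is an interval graph and
each interval graph is chordal, so $\cc\le\tau\le\eq$. All covering numbers
are taken to be at least $1$. Adding isolated vertices, we assume that the
graphs in a cover are spanning subgraphs.

Our proof of Theorem~\ref{thmRaj} rests on two textbook facts. A nonempty
chordal graph has a \emph{simplicial} vertex, one whose neighbours are
pairwise adjacent \cite{Dirac}. A set of pairwise adjacent edges either has
a common end or consists of the three sides of a triangle.

\subsection{Background}
\label{secBackground}

Two edges with a common end $v$ form an \emph{elbow} in an orientation of
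$G$ if both enter $v$ or both leave $v$, and an \emph{in-elbow} if both
enter $v$. Let $\elb(G)$, respectively $\inelb(G)$, be the least number of
orientations in which each pair of adjacent edges forms an elbow,
respectively an in-elbow, at least once. These parameters come from
\cite{EGK}, as does the following device. Given orientations $O_1,\dots,O_k$
of $G$, the \emph{type} of an edge $e$ at its end $v$ is the set
\[
  \{\,i\in[k] : e \text{ enters } v \text{ in } O_i\,\}.
\]
The types of an edge at its two ends are complements in $[k]$.

We also recall the known upper bound, which serves only to show that the
lower bounds are tight. Let $\lambda(k)$ be the number of maximal
intersecting families of subsets of $[k]$. Each such family contains exactly
one set from every complementary pair. Then
\begin{equation}
\label{eqUpper}
  \eq(L(G))\le\inelb(G)\le k
  \qquad\text{whenever } \chi(G)\le\lambda(k).
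\end{equation}
This is due to Ho\c{s}ten and Morris \cite{HM} and Esperet et al.\
\cite{EGK}, and we give the argument in the form found by Janzer \cite{Jan}.
Colour $G$ properly, the colour of $v$ being a maximal intersecting family
$\calF_v$. For each edge $uv$ choose $S\in\calF_u\setminus\calF_v$, and let
$uv$ enter $u$ in $O_i$ exactly when $i\in S$. Every type at a vertex $w$
now lies in $\calF_w$, so any two edges at $w$ form an in-elbow in some
$O_i$. For the first inequality, note that the in-elbows of any one
orientation form an equivalence subgraph of $L(G)$.

Brouwer, Mills, Mills, and Verbeek \cite{BMMV} showed that
\begin{equation}
\label{eqLambda}
  \lg\lambda(k)=(1+o(1))\,\frac{2^k}{\sqrt{2\pi k}}.
\end{equation}
Put $g(n)=\lg\lg n+\frac12\lg\lg\lg n+\frac12\lg(2\pi)$, so that
$g(\lambda(k))=k+o(1)$. Taking the least admissible $k$ in \eqref{eqUpper},
we get
\begin{equation}
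\label{eqUpperAsym}
  \eq(L(G))\le g(\chi(G))+1+o(1)
  \qquad\text{as } \chi(G)\to\infty.
\end{equation}

\section{Chordal covering number of line graphs}
\label{secProof}

We first pass from one chordal graph to one orientation, and then from $k$
orientations to a colouring. Given a spanning subgraph $H$ of $L(G)$ and an
orientation of $G$, the \emph{error graph} is the spanning subgraph of $H$
which keeps those adjacent pairs that do not form an elbow.

\begin{lemma}
\label{lemForest}
For every graph $G$ and every chordal spanning subgraph $H$ of $L(G)$, there
is an orientation of $G$ whose error graph is a forest. If $G$ is
triangle-free, there is one whose error graph is edgeless.
\end{lemma}

\begin{proof}
We use induction on $|E(G)|$, the edgeless case being trivial. Let $e$ be a
simplicial vertex of $H$, with neighbourhood $N$ in $H$. Orient $G-e$ by
applying the induction hypothesis to $H-e$, and let $D$ be the resulting
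error graph. It suffices to direct $e$ so that it forms an elbow with all
but at most one member of $N$, and with every member if $G$ is
triangle-free.

If $N\cup\{e\}$ is a triangle of $G$, direct $e$ to form an elbow with one
of the two members of $N$. Otherwise the edges in $N\cup\{e\}$ have a common
end $v$. Suppose that $a$ members of $N$ enter $v$ and $b$ leave it. Since
$N$ is a clique of $H$, the graph $D$ contains $K_{a,b}$. Hence
$\min(a,b)\le1$, and $\min(a,b)=0$ if $D$ is edgeless. Let $e$ follow the
majority: it enters $v$ if $a\ge b$, and leaves $v$ otherwise.
\end{proof}

\begin{remark}
Applied to each member of a chordal cover, the lemma gives
$\elb(G)\le\cc(L(G))$ for triangle-free $G$, which is Theorem~2.1 of
\cite{Raj}.
\end{remark}

\begin{theorem}
\label{thmMain}
Let $G$ be a graph and let $k=\cc(L(G))$. Then
\[
  \chi(G)\le k2^{k+1}\cdot 2^{2^{k-1}}.
\]
If $G$ is triangle-free, then $\chi(G)\le 2^{2^{k-1}}$.
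\end{theorem}

\begin{proof}
Cover $L(G)$ by chordal graphs $H_1,\dots,H_k$. Let $O_i$ be the orientation
that Lemma~\ref{lemForest} gives for $H_i$, and let $D_i$ be its error
graph.

Fix a vertex $v$ and a set $S\subseteq[k]$. Suppose that $a$ edges have type
$S$ at $v$ and $b$ edges have type $[k]\setminus S$ at $v$. An edge of the
first kind and an edge of the second kind are adjacent in some $H_i$ and
form an elbow in none of the orientations, so they are adjacent in $D_i$.
Thus $K_{a,b}$ is covered by the $k$ forests $D_1,\dots,D_k$. If $a,b\ge1$,
this gives $ab\le k(a+b-1)<2k\max(a,b)$. So in all cases
\begin{equation}
\label{eqMinority}
  \min(a,b)<2k,
\end{equation}
and $\min(a,b)=0$ if $G$ is triangle-free.

Let $v$ select, from each of the $2^{k-1}$ complementary pairs of subsets of
$[k]$, the set that occurs more often as a type at $v$, breaking ties
arbitrarily. Colour $v$ by the family of selected sets. This uses at most
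$2^{2^{k-1}}$ colours. Call an edge \emph{rare} at its end $v$ if its type
at $v$ was not selected by $v$. The two types of an edge are complementary,
so \emph{an edge inside a colour class is rare at one of its ends}.

If $G$ is triangle-free, no edge is rare, and the colouring is proper. In
general, \eqref{eqMinority} shows that fewer than $2k\cdot2^{k-1}=k2^k$
edges are rare at each vertex. Any $s\ge1$ vertices of one colour therefore
span fewer than $k2^ks$ edges, and one of them has fewer than $k2^{k+1}$
neighbours among the others. Hence each colour class can be properly
coloured, greedily, with $k2^{k+1}$ colours of its own.
\end{proof}

The second statement of Theorem~\ref{thmMain} is Theorem~\ref{thmRaj}(a).
The first says that $\lg\chi(G)\le2^{k-1}+k+1+\lg k$. So $k$ tends to
infinity with $\chi(G)$, and $\lg\chi(G)\le(1+o(1))2^{k-1}$. Taking
logarithms again, we obtain

\begin{corollary}
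\label{corAll}
For arbitrary graphs $G$, as $\chi(G)\to\infty$,
\[
  \tau(L(G))\ge\cc(L(G))\ge\lg\lg\chi(G)+1-o(1).
\]
\end{corollary}

This contains parts (b) and (c), so the proof of Theorem~\ref{thmRaj} is
complete. Together with \eqref{eqUpperAsym}, it gives
$\tau(L(G))=(1+o(1))\lg\lg\chi(G)$, and in particular
$\tau(L(K_n))=(1+o(1))\lg\lg n$. Together with \eqref{eqUpper}, it shows
that $\tau(L(G))$ and $\chi(G)$ are bounded on exactly the same families of
graphs.

\section{Concluding remarks}

A variation of the vote closes the gap between Corollary~\ref{corAll} and
\eqref{eqUpperAsym}. It is not needed for anything above. We replace elbows
by in-elbows and use maximal intersecting families as colours, as Janzer
\cite{Jan} does in determining $\inelb(G)$.

\begin{proposition}
\label{propSharp}
If $k=\cc(L(G))$, then $\chi(G)\le(k2^{k+2}+1)\,\lambda(k)$.
\end{proposition}

\begin{proof}
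Cover $L(G)$ by chordal graphs $H_1,\dots,H_k$. Order the vertices of each
$H_i$ by repeatedly deleting a simplicial vertex, so that every $e$ forms a
clique with its later neighbours. In $O_i$, let $e$ enter its end $v$ if at
least two of its later neighbours contain $v$. All edges of the clique then
contain $v$, so the rule applies to at most one end of $e$. Direct the
remaining edges arbitrarily.

If $e$ has three or more later neighbours, they share an end $v$ with $e$.
In that case $e$ enters $v$, and so do all of these neighbours except
possibly the last two. Thus every $e$ forms an in-elbow in $O_i$ with all
but at most two of its later neighbours in $H_i$. Call two adjacent edges a
\emph{bad pair} if they form an in-elbow in no $O_i$. Summing over $i$, we
see that any $s\ge1$ edges of $G$ contain at most $2k(s-1)$ bad pairs.

Put $t=4k+1$, and call a set \emph{frequent} at $v$ if it is the type at $v$
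of at least $t$ edges. The empty set is not frequent, since otherwise some
$t$ edges would contain $\binom t2=2kt$ bad pairs. Two distinct frequent
sets meet, since otherwise some $2t$ edges would contain at least $t^2>4kt$
bad pairs. So we may colour $v$ by a maximal intersecting family that
contains all sets frequent at $v$. This uses at most $\lambda(k)$ colours,
and at most $4k\cdot2^{k-1}$ edges have a type at $v$ outside the colour of
$v$. As in the proof of Theorem~\ref{thmMain}, each colour class is
$(k2^{k+2}+1)$-colourable.
\end{proof}

By \eqref{eqLambda}, the bound in Proposition~\ref{propSharp} is at most
$\lambda(k+1)$ for large $k$. Hence, by \eqref{eqLambda} and
\eqref{eqUpper}, all graphs of sufficiently large chromatic number satisfy
\[
  g(\chi(G))-o(1)\le\cc(L(G))\le\tau(L(G))\le\eq(L(G))
  \le\inelb(G)\le\cc(L(G))+1.
\]
Since $\inelb(G)$ is bounded when $\chi(G)$ is, the difference
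$\inelb(G)-\eq(L(G))$ is bounded over all graphs, as was suspected in
\cite{EGK}.

Finally, the upper bound \eqref{eqUpperAsym} is quoted for $K_n$ in the
arXiv version of \cite{Raj} with $\frac12\lg\pi$ in place of
$\frac12\lg(2\pi)$. The larger constant, which agrees with
\cite[Theorem~2]{Jan}, is necessary. Indeed, $g(n)\to\infty$ and
$g(n+1)-g(n)\to0$, so for any fixed $\varepsilon\in(0,1)$ the fractional
part of $g(n)$ tends to $\varepsilon$ along a subsequence. Along it, the
integer $\cc(L(K_n))\ge g(n)-o(1)$ is at least $g(n)+1-\varepsilon-o(1)$.

\end{document}
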